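\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\elead}{\mathsf{ELead}}
\newcommand{\lead}{\mathsf{Lead}}
\newcommand{\win}{\mathsf{Win}}

\begin{document}

\title{Balls-in-bins with feedback: the optimal Brownian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balls are added one by one to $B$ bins, and a bin holding $j$ balls is chosen with probability proportional to $f(j)$. For smooth $f$ of moderate growth, Oliveira showed that the probabilities that a bin leads eventually, or at all times, have Brownian limits as the initial number of balls grows.

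We prove a non-asymptotic version of this theorem for every $f$, every initial state and every $B$. The error is $O(\eps\log B)$, where $\eps$ measures the influence of a single ball, and $O(\eps^2)$ for two bins. Both orders are optimal. For $f(j)=j^p$, $p>1/2$, and at least $t$ balls per bin, they are $t^{-1/2}\log B$ and $t^{-1}$. We also determine the exact scope of the limit theorem: when $\sum_j f(j)^{-2}<\infty$, the approximation becomes uniformly accurate if and only if $f(k)^2\sum_{j\ge k}f(j)^{-2}\to\infty$. When $\sum_j f(j)^{-2}=\infty$, we find the limit law of the overtaking time for any number of bins, without regularity assumptions on $f$.

The main proof combines an exact reflection identity, a first-order expansion for a random walk in a cone, and a strong approximation that bounds the coefficient of that expansion.
\end{abstract}

\section{Introduction}\label{sec:intro}

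\subsection{The process}

Fix an integer $B\ge2$ and a \emph{feedback function} $f:\N\to(0,\infty)$. Bin $i$ starts with $x_i\ge1$ balls. At each step one ball is added, and a bin that currently holds $j$ balls receives it with probability proportional to $f(j)$. We write $\P_x$ for the law of this process. The choice $f(j)=j$ is P\'olya's urn. The family $f(j)=j^p$ was proposed as a model of neuron growth in \cite{KK} and of economic competition in \cite{DFM}.

Two events describe the success of bin $1$. The event $\lead_1$ says that it holds strictly more balls than every other bin at all times. The event $\elead_1$ says that it does so from some time on.

\subsection{The three regimes and the scaling window}

If $\sum_j f(j)^{-1}<\infty$, one bin receives all but finitely many balls \cite{Davis}. Under the weaker condition $\sum_j f(j)^{-2}<\infty$ there is almost surely an eventual leader. If $\sum_j f(j)^{-2}=\infty$, the \emph{almost balanced} regime, there is almost surely none \cite{KK,Oliveira,Iyer}.

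How large an initial advantage does it take to bias the outcome? Mitzenmacher, Oliveira and Spencer \cite{MOS} found a Gaussian scaling window for two bins in the first regime. Oliveira \cite{Oliveira} extended it to $\elead_1$ and $\lead_1$ by means of Donsker's theorem, and stated a version for any fixed $B$. His theorem gives no rate of convergence. It requires $xf'(x)/f(x)$ to vary slowly, to have lower limit above $1/2$, and to be $o(x^{1/4})$. In the almost balanced regime, under similar regularity assumptions, he found the limit law of the time that one of two bins needs to overtake the other. He left the case of more bins open.

Exact formulae for ties in P\'olya's urn appear in \cite{ABK,Wallstrom}. Jiang, Figueiredo, Ribeiro and Towsley \cite{JFRT} used a strong approximation to study the last tie between two bins with $f(j)=j^p$. Gottfried and Grosskinsky \cite{GG} survey the area and, for a wide class of feedback functions, identify the initial proportions from which the monopolist can be predicted. B\"aumler and Iyer \cite{BI} settled a conjecture of Spencer recorded in \cite{Oliveira}. We know of no earlier determination of the rate of convergence in the scaling theorem, of its dependence on $B$, or of the class of $f$ for which it holds.

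\subsection{The present work}

We answer these three questions. Put
\[
a_j=\frac1{f(j)},\qquad S_r(k,l)=\sum_{k\le j<l}a_j^r,\qquad S_r(k)=S_r(k,\infty),\qquad m=\max_i x_i .
\]
Let $W=(W_1,\dots,W_B)$ be a standard Brownian Motion in $\R^B$, and define
\begin{equation}\label{eq:model}
G_i(s)=S_1(x_i,m)+W_i\bigl(S_2(x_i,m)+s\bigr)\qquad(s\ge0).
\end{equation}
One should think of $G_i$ as the delay of bin $i$, so that the smallest coordinate leads. With $\sigma^2=S_2(m)$, the Brownian counterparts of our two probabilities are
\begin{equation}\label{eq:wl}
\begin{aligned}
w(x)&=\P\bigl(G_1(\sigma^2)<G_i(\sigma^2)\text{ for all }i\ge2\bigr),\\
\ell(x)&=\one_{\{x_1=m\}}\,\P\bigl(G_1(s)<G_i(s)\text{ for all }i\ge2,\ 0\le s\le\sigma^2\bigr).
\end{aligned}
\end{equation}
Here is our main result in the case of power functions. The constant $C$ is absolute, and $\Phi$ is the standard Gaussian distribution function.

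\begin{theorem}\label{thm:power}
Let $f(j)=j^p$ with $p>1/2$. If every bin starts with at least $t$ balls, then
\[
|\P_x(\elead_1)-w(x)|+|\P_x(\lead_1)-\ell(x)|\le C\sqrt{\frac{2p-1}{t}}\,\log B .
\]
If moreover $B=2$, $x_1\ge x_2$ and $\lambda=S_1(x_2,x_1)/\sqrt{S_2(x_1)+S_2(x_2)}$, then $w(x)=\Phi(\lambda)$ and
\[
|\P_x(\elead_1)-\Phi(\lambda)|+|\P_x(\lead_1)-(2\Phi(\lambda)-1)|\le C\,\frac{2p-1}{t}.
\]
Conversely, there is $c_p>0$ such that for all large $t$
\[
\max_{x\in\{t,\dots,2t\}^B}|\P_x(\elead_1)-w(x)|\ge
\begin{cases}c_p\,t^{-1}&\text{if }B=2,\\ c_p\,t^{-1/2}\log B&\text{if }3\le B\le e^{c_p\sqrt t}.\end{cases}
\]
\end{theorem}

Taking $x_{1},x_2=t\pm\lambda_0\sqrt{t/(4p-2)}+O(1)$ gives $\lambda\to\lambda_0$, and we recover the known window.\footnote{Here $t$ is the number of balls \emph{per bin}, as in \cite{MOS}. The arXiv version of \cite{Oliveira} evaluates the same expression at the total number of balls, which introduces a spurious factor $\sqrt2$.} Theorem~\ref{thm:power} shows that the Brownian description remains valid for $e^{o(\sqrt t)}$ bins and breaks down at $e^{c_p\sqrt t}$ bins.

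The general result, Theorem~\ref{thm:main}, makes no assumption on $f$. When $S_2(1)<\infty$, it allows us to replace $\sqrt{(2p-1)/t}$ in the upper bounds by
\[
\sup_{k\ge t}\Bigl(f(k)^2\sum_{j\ge k}f(j)^{-2}\Bigr)^{-1/2}.
\]
Theorem~\ref{thm:iff} shows that the errors tend to $0$ uniformly \emph{only if} this quantity does.

Our second result concerns the \emph{overtaking time} $V$, the first time at which some bin holds more balls than bin $1$. For $z\in\R^B$ let
\[
\tau_z=\inf\{s\ge0:\ z_i+W_i(s)\le z_1+W_1(s)\text{ for some }i\ge2\}.
\]

\begin{theorem}\label{thm:overpower}
Let $f(j)=j^p$ with $0\le p\le1/2$, and fix $B\ge2$. Suppose that $x_i\sim\alpha_it$ as $t\to\infty$, where $\alpha_1>\alpha_i>0$ for $i\ge2$. Put $z_i=(\alpha_1^{1-p}-\alpha_i^{1-p})/(1-p)$. Then, in distribution,
\[
\frac{V}{t^{1+\frac1{1-2p}}}\to B\bigl((1-2p)\tau_z\bigr)^{\frac1{1-2p}}\quad\text{if }p<\tfrac12,\qquad
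\frac{\log V}{t}\to\tau_z\quad\text{if }p=\tfrac12 .
\]
\end{theorem}

The general version, Theorem~\ref{thm:over}, does not even require $f$ to be monotone.

\subsection{Techniques and outline}

As in \cite{MOS,Oliveira}, we begin with Rubin's exponential embedding. It turns $\lead_1$ into the survival of a random walk in a cone of $\R^B$, with steps of size at most $\eps$. Sakhanenko's strong approximation then gives an error $O(\eps\log(B/\eps))$. The main difficulty is to remove the term $\log(1/\eps)$ while keeping the logarithmic dependence on $B$.

We do this in two stages. First, the lack of memory of exponentials gives an exact reflection identity at each face of the cone. Together with Lindeberg's replacement method, it shows that the error is a \emph{linear} function of the step sizes, up to $o(\eps)$, as soon as $\eps\le B^{-A}$ for a constant $A$. Second, we bound this linear function by testing it at $\eps=B^{-A}$, where the strong approximation already has the right order. Linearity carries the bound to all smaller $\eps$. For related one-dimensional estimates see \cite{Nagaev,DTW}, and for walks in a fixed cone see \cite{DW}.

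Section~\ref{sec:prelim} lists the results that we quote, and Section~\ref{sec:embed} treats the embedding. Section~\ref{sec:brown} contains the estimate for the walk in the cone. The results on leadership are proved in Section~\ref{sec:scaling}, and those on overtaking in Section~\ref{sec:almost}. Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\emph{General notation.} The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless we say otherwise. We write $N$ for a standard Gaussian variable, $\phi$ for its density, $\|X\|_q$ for the $L^q$ norm, $\|y\|=\max_i|y_i|$ for $y\in\R^B$, and $e_1$ for the first unit vector. Variables denoted by $E$ with indices are independent exponentials of mean $1$.

\medskip
\emph{Exponential sums.} Let $X=\sum_j\beta_j(E_j-1)$, where $|\beta_j|\le\eps$ and $\sum_j\beta_j^2=v$. Bernstein's inequality gives
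\begin{equation}\label{eq:bernstein}
\|X\|_q\le C(\sqrt{qv}+q\eps)\qquad(q\ge2).
\end{equation}
If $v=1$, the Berry--Esseen theorem gives $\sup_y|\P(X\le y)-\Phi(y)|\le C\eps$. If also $\eps\le1/2$, then $\E e^{-X}\le e$, so $\P(X\le-r)\le e^{1-r}$.

\medskip
\emph{Strong approximation} (Sakhanenko \cite{Sakhanenko}; see \cite[Theorem~1]{Zaitsev}). Let $\xi_1,\dots,\xi_n$ be independent and centered, and let $\lambda>0$ satisfy $\lambda\E[|\xi_j|^3e^{\lambda|\xi_j|}]\le\E\xi_j^2$ for all $j$. Then the $\xi_j$ can be coupled with independent centered Gaussians $\eta_j$ of the same variances so that
\begin{equation}\label{eq:sakh}
\E\exp\Bigl(c\lambda\max_k\Bigl|\sum_{j\le k}(\xi_j-\eta_j)\Bigr|\Bigr)\le1+\lambda\Bigl(\sum_j\E\xi_j^2\Bigr)^{1/2}.
\end{equation}

\emph{Stein kernels} (Ledoux, Nourdin and Peccati \cite[Proposition~3.4]{LNP}). Let $X$ be centered, with $\E[X\varphi(X)]=\E[\varkappa(X)\varphi'(X)]$ for all smooth test functions $\varphi$. For each $q\ge2$ there is a coupling with
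\begin{equation}\label{eq:lnp}
\|X-N\|_q\le\|N\|_q\,\|\varkappa(X)-1\|_q .
\end{equation}

\emph{Wedges} \cite{DeBlassie}. Planar Brownian Motion, started at a fixed point of a wedge of angle $\vartheta$, stays in the wedge up to time $s$ with probability $O(s^{-\pi/(2\vartheta)})$.

\medskip
\emph{The heat equation.} Call $U(s,y)$ \emph{caloric} if $\partial_sU=\frac12\Delta U$. If $U$ is caloric and $|U|\le M$ on $[s-r^2,s]\times\{y\in\R^B:\|y-z\|\le r\}$, then its spatial derivatives satisfy
\begin{equation}\label{eq:interior}
|\partial^\alpha U(s,z)|\le B^CMr^{-|\alpha|}\qquad(|\alpha|\le5).
\end{equation}
To check the dependence on $B$, take $r=M=1$ and $(s,z)=(0,0)$. By the maximum principle, the part of $U$ that is odd in $y_1$ is bounded on $\{y_1\ge0\}$ by the caloric function $\sum_{i\ge2}y_i^2-s+By_1(2-y_1)$. Hence $|\partial_1U(0,0)|\le2B$, and iteration gives \eqref{eq:interior}.

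\section{The exponential embedding}\label{sec:embed}

\subsection{Definition and key properties}

For $k\ge x_i$ let
\[
T_i(k)=\sum_{x_i\le j<k}a_jE_{ij},
\]
and regard $T_i(k)$ as the moment at which bin $i$ reaches $k$ balls. By Rubin's theorem \cite{Davis}, listing the arrivals in chronological order, up to their first accumulation point, produces the process with law $\P_x$.

To cover all regimes at once we introduce a horizon $n>m$. Let $\win^n$ be the event that bin $1$ is the first to hold $n$ balls. Let $\lead^n$ be the event that it is strictly ahead of all other bins until some bin holds $n$ balls. Then $\lead^n$ is empty if $x_1<m$, and almost surely
\begin{equation}\label{eq:events}
\begin{aligned}
\win^n&=\{T_1(n)<T_i(n)\text{ for all }i\ge2\},\\
\lead^n&=\{T_1(k+1)<T_i(k)\text{ for all }i\ge2,\ m\le k<n\}\qquad(\text{if }x_1=m).
\end{aligned}
\end{equation}
If $S_2(1)<\infty$, we put $\win^\infty=\elead_1$ and $\lead^\infty=\lead_1$. An eventual leader then exists, and it is the first to reach $n$ for all large $n$. So both probabilities are continuous at $n=\infty$. Moreover, the eventual leader is the bin that minimizes $\lim_n(T_i(n)-S_1(m,n))$.

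With two bins, each wins with probability $1/2$ after a tie. This gives the reflection identity (compare \cite{Wallstrom})
\begin{equation}\label{eq:reflect}
\P_x(\lead^n)=2\P_x(\win^n)-1\qquad(B=2,\ x_1\ge x_2).
\end{equation}

\subsection{Weighted sums of exponentials}

In the next three lemmas $X=\sum_j\beta_j(E_j-1)$, with $|\beta_j|\le\eps$ and $\sum_j\beta_j^2=v$. The first and third are instances of the classical methods of Edgeworth and Cram\'er. We include proofs because we need uniformity in the weights.

\begin{lemma}\label{lem:edge}
Let $v=1$, $\kappa_3=2\sum\beta_j^3$ and $\kappa_4=6\sum\beta_j^4$. Let $H_2=y^2-1$, $H_3=y^3-3y$ and $H_5$ be the Hermite polynomials. Uniformly in $y$,
\[
\P(X\le y)=\Phi(y)-\phi(y)\Bigl(\frac{\kappa_3}6H_2(y)+\frac{\kappa_4}{24}H_3(y)+\frac{\kappa_3^2}{72}H_5(y)\Bigr)+O(\eps^3).
\]
\end{lemma}

\begin{proof}
We may assume that $\eps\le1/2$. Let $\chi$ be the characteristic function of $X$. By concavity of the logarithm,
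\[
|\chi(\xi)|=\prod_j(1+\beta_j^2\xi^2)^{-1/2}\le(1+\eps^2\xi^2)^{-1/(2\eps^2)}.
\]
Thus $|\xi|>\eps^{-1/3}$ contributes $O(\eps^3)$ to $\int|\chi(\xi)/\xi|\,d\xi$. For $|\xi|\le\eps^{-1/3}$, expanding $\log\chi$ gives
\[
\chi(\xi)=e^{-\xi^2/2}\Bigl(1+\frac{\kappa_3}6(i\xi)^3+\frac{\kappa_4}{24}(i\xi)^4+\frac{\kappa_3^2}{72}(i\xi)^6+O\bigl(\eps^3(|\xi|^5+|\xi|^9)\bigr)\Bigr).
\]
Fourier inversion finishes the proof.
\end{proof}

\begin{lemma}\label{lem:wq}
For each $q\ge2$ there is a coupling with $\|X-\sqrt vN\|_q\le Cq\eps$.
\end{lemma}

\begin{proof}
If $v\le q\eps^2$, any coupling works, by \eqref{eq:bernstein}. Otherwise, integration by parts gives $\E[X\varphi(X)]=\E[\sum_j\beta_j^2E_j\,\varphi'(X)]$. Apply \eqref{eq:lnp} to $X/\sqrt v$, then the conditional Jensen inequality, and then \eqref{eq:bernstein}:
\[
\|X-\sqrt vN\|_q\le C\sqrt{q/v}\,\Bigl\|\sum_j\beta_j^2(E_j-1)\Bigr\|_q\le C\sqrt{q/v}\,(\eps\sqrt{qv}+q\eps^2)\le Cq\eps.\qedhere
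\]
\end{proof}

\begin{lemma}\label{lem:tail}
If $v=1$, all $\beta_j\ge0$ and $1\le r\le1/(4\eps)$, then
\[
\P(X\le-r)\le\Phi(-r)\exp\Bigl(C\eps r-\frac{r^3}4\sum_j\beta_j^3\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(\theta)=\log\E e^{-\theta X}=\sum_j(\theta\beta_j-\log(1+\theta\beta_j))$. Since $\Lambda'(\theta)\ge\theta/(1+\theta\eps)$, some $\theta\le2r$ has $\Lambda'(\theta)=r$. Tilt the law by $e^{-\theta X}$. Then $X+r$ becomes a centered sum with weights $\beta_j/(1+\theta\beta_j)$ and variance $s^2\in[4/9,1]$. By Cauchy--Schwarz, $r\le\theta s$. The Berry--Esseen theorem for the tilted law gives
\[
\P(X\le-r)\le e^{\Lambda(\theta)-\theta r}\bigl(e^{\theta^2s^2/2}\Phi(-\theta s)+C\eps\bigr)\le e^{\Lambda(\theta)-\theta r}\,e^{r^2/2}\Phi(-r)(1+C\eps r),
\]
because $e^{y^2/2}\Phi(-y)$ decreases and is at least $c/y$ for $y\ge1$. Finally, by the choice of $\theta$,
\[
\Lambda(\theta)-\theta r\le\Lambda(r)-r^2\le-\frac{r^2}2-\frac{r^3}4\sum_j\beta_j^3.\qedhere
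\]
\end{proof}

\section{Approximation by Brownian Motion}\label{sec:brown}

\subsection{Setup}

For $y\in\R^B$ let $d(y)\le d'(y)$ be the two smallest of the gaps $y_i-y_1$, $i\ge2$. Consider the cone $K=\{y:d(y)>0\}$. Let $Y_t=z+W(t)$, so that $\tau_z$ is the exit time of $Y$ from $K$, and put
\[
u(s,z)=\P(\tau_z>s).
\]
This function is caloric in $K$ and vanishes outside $K$.

Let $b=(b_1,\dots,b_{\bar k})$ be positive numbers with $\sum_kb_k^2=1$ and $\max_kb_k\le\eps$. Put $t_k=\sum_{j\le k}b_j^2$ and $s_k=1-t_k$. Define a walk in $\R^B$ by
\[
Z_0=z,\qquad Z_k(i)=Z_{k-1}(i)+b_k(E_{ik}-1).
\]
Call step $k$ \emph{clean} if $b_kE_{1k}<d(Z_{k-1})$. This implies that $Z_{k-1},Z_k\in K$. Let $A_k$ be the event that the first $k$ steps are clean, and let $P_b(z)=\P(A_{\bar k})$. By \eqref{eq:events}, a clean step is a level that bin $1$ leaves before any other bin arrives.

\begin{theorem}\label{thm:walk}
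For all $B\ge2$ and $z\in\R^B$, we have $|P_b(z)-u(1,z)|\le C\eps\log B$.
\end{theorem}

Both terms vanish if $z\notin K$, and the case $B=2$ follows from $B=3$ by letting $z_3\to\infty$. In the proof we may therefore assume that $z\in K$ and $B\ge3$. Lemmas~\ref{lem:lip} and~\ref{lem:couple} below hold for $B=2$ as well.

\subsection{Brownian Motion in the cone}

\begin{lemma}\label{lem:lip}
For all $y,y'\in\R^B$ and $s>0$, we have $|u(s,y)-u(s,y')|\le C\|y-y'\|/\sqrt s$.
\end{lemma}

\begin{proof}
The function $u$ depends only on the gaps $y_i-y_1$ and increases in each of them. So it suffices to show that $u(s,y-he_1)-u(s,y)\le Ch/\sqrt s$ for $h>0$. Run Brownian Motions $Y$ from $y$ and $Y'$ from $y-he_1$. Give them the same increments, except that their first coordinates have opposite increments until they meet. The difference $D$ of the first coordinates is a nonnegative martingale, with $D_0=h$ and $\P(D_{s/2}>0)\le Ch/\sqrt s$.

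Let $\rho=\tau_y\wedge(s/2)$. Since $Y'$ lies in $K$ whenever $Y$ does,
\[
u(s,y-he_1)-u(s,y)=\E[u(s-\rho,Y'_\rho)-u(s-\rho,Y_\rho)].
\]
If $\rho=\tau_y$, then $d(Y'_\rho)\le D_\rho$, and considering this one gap shows that $u(s-\rho,Y'_\rho)\le CD_\rho/\sqrt s$. Otherwise the integrand is at most $\one_{\{D_{s/2}>0\}}$. As $\E D_\rho=h$, the lemma follows.
\end{proof}

For three coordinates, $K$ is the product of a line and a wedge of angle $2\pi/3$. Monotonicity and scaling therefore give, for any $B\ge3$,
\begin{equation}\label{eq:corner}
u(s,y)\le C(r/\sqrt s)^{3/2}\quad\text{if $y_1$ and two other coordinates lie in an interval of length $r$.}
\end{equation}
A union bound over the gaps gives
\begin{equation}\label{eq:far}
1-u(s,y)\le Be^{-d(y)^2/(4s)}\qquad(y\in K).
\end{equation}

Given $y\in K$, choose $j\ge2$ with $y_j-y_1=d(y)$. Let $\pi$ exchange coordinates $1$ and $j$, and define
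\[
\tilde u_y(s,y')=u(s,y')-u(s,\pi y').
\]
This function equals $u$ on $K$ and is odd under $\pi$. By the reflection principle for the heat equation, it is caloric on $\Omega=\{y':y'_i>y'_1\text{ for all }i\ne1,j\}$.

\begin{lemma}\label{lem:deriv}
Let $y\in K$, $0\le R\le d'(y)\wedge\sqrt s$ and $2\le|\alpha|\le5$. If $\|y'-y\|\le R/16$, then
\[
|\partial^\alpha\tilde u_y(s,y')|\le B^Cs^{-3/4}(d(y)\vee R)^{3/2-|\alpha|}.
\]
\end{lemma}

\begin{proof}
Let $\rho=d'(y)\wedge\sqrt s$. The cube of radius $\rho/8$ about $y$ lies in $\Omega$. We consider this cube at times in $[s/2,s]$.

If $d(y)\le\sqrt s$, then $|\tilde u_y|\le C(\rho/\sqrt s)^{3/2}$ there. This is trivial when $\rho=\sqrt s$ and follows from \eqref{eq:corner} otherwise. Now use \eqref{eq:interior} and $\rho\ge d(y)\vee R$.

If $d(y)>\sqrt s$, the cube lies in $K$, and $1-u\le Be^{-d(y)^2/(8s)}$ there by \eqref{eq:far}. Applying \eqref{eq:interior} to $1-u$ gives the bound $B^Cs^{-|\alpha|/2}e^{-d(y)^2/(8s)}$, which suffices.
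\end{proof}

A one-dimensional Brownian Motion killed at $0$ has density at most $Cr/t$ at position $r$ and time $t$, whatever its starting point. Summing over the gaps gives the first of the following bounds, and the second follows by integration:
\begin{equation}\label{eq:occ}
\P(\tau_z>t,\ d(Y_t)\le r)\le CBr^2/t,\qquad\E[d(Y_t)^{-7/4};\tau_z>t]\le CBt^{-7/8}.
\end{equation}

The first-order correction to the Brownian approximation will be expressed through
\[
g=\frac13\sum_{i=1}^B\partial_i^3u,\qquad Q_t=g(1-t,Y_t)\one_{\{\tau_z>t\}},\qquad\psi(t)=\E Q_t\qquad(0<t<1).
\]
Lemma~\ref{lem:deriv} with $R=0$ and \eqref{eq:occ} show that
\begin{equation}\label{eq:Q}
|\psi(t)|\le\|Q_t\|_{7/6}\le B^C(t(1-t))^{-3/4}.
\end{equation}
Note that $\psi$ depends on $B$ and $z$, but not on $b$.

\subsection{A coupling}

For $k<\bar k$, let $P^{(k)}(y)$ be the probability that steps $k+1,\dots,\bar k$ are clean, given $Z_k=y$.

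\begin{lemma}\label{lem:couple}
Let $\eps\le1/2$ and $h=C_1\eps\log(B/\eps)$, where $C_1\ge12$ is a large absolute constant. One can couple $Z$ and $Y$ so that, on an event $\mathcal G$ of probability at least $1-\eps^{10}$,
\[
\|Z_{k-1}-Y_t\|\le h,\quad\|Z_k-Y_t\|\le h,\quad b_kE_{1k}\le h\qquad\text{for all $k$ and all $t\in[t_{k-1},t_k]$.}
\]
Moreover, for $k<\bar k$ and all $y$,
\begin{equation}\label{eq:sandwich}
u(s_k,y+3he_1)-\eps^{10}\le P^{(k)}(y)\le u(s_k,y-2he_1)+\eps^{10}.
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
|P_b(z)-u(1,z)|\le C\eps\log(B/\eps).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:sakh} to each coordinate with $\lambda=c/\eps$, and interpolate with Brownian bridges. Then $\max_k\|Z_k-Y_{t_k}\|>h/2$ has probability at most $CB\eps^{-1}e^{-ch/\eps}$. The probability that $b_kE_{1k}>h$, or that a given coordinate of $Y$ oscillates by more than $h/2$ on $[t_{k-1},t_k]$, is at most
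\[
Ce^{-ch/b_k}\le C(b_k/\eps)^2e^{-ch/\eps}.
\]
Summing over $k$ and the coordinates proves the first claim.

On $\mathcal G$, if $d(Y)>3h$ throughout, then all steps are clean. If all steps are clean, then $d(Y)>-2h$ throughout. We used only $\sum b_k^2\le1$, so the same argument applies to the steps after step $k$. This gives \eqref{eq:sandwich}, and Lemma~\ref{lem:lip} gives \eqref{eq:crude}.
\end{proof}

\subsection{The first-order expansion}

Write $b(t)=b_k$ for $t\in(t_{k-1},t_k]$.

\begin{proposition}\label{prop:expand}
There is an absolute integer $A\ge1$ such that, if $\eps\le B^{-A}$, then
\begin{equation}\label{eq:expand}
\Bigl|P_b(z)-u(1,z)-\int_0^1b(t)\psi(t)\,dt\Bigr|\le\eps^{21/20}.
\end{equation}
Moreover, $\int_0^1|\psi-\psi_b|\le\eps^{1/20}$ for some function $\psi_b$ that is constant on each interval $(t_{k-1},t_k]$.
\end{proposition}

\begin{proof}
Write $X\lesssim X'$ for $X\le(B\log(1/\eps))^CX'$. By taking $A$ large we may assume that $\eps$ is below any given absolute constant, and that the factors hidden in $\lesssim$ are at most $\eps^{-1/100}$. It therefore suffices to prove the two bounds with $\lesssim\eps^{17/16}$ and $\lesssim\eps^{1/16}$.

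Use the coupling of Lemma~\ref{lem:couple} and put $R=16h$. Then $\eps\le R\lesssim\eps$ and $R\le\eps^{1/8}$. Let $L$ be the last index with $s_L\ge\eps^{1/4}$, so that $s_L\le2\eps^{1/4}$. We stop the walk at step $L$, or earlier if it comes near an edge of the cone:
\[
\nu=L\wedge\min\{k\ge0:d'(Z_k)\le R\}.
\]

Let $t\in(t_{k-1},t_k]$. On $\mathcal G\cap A_{k-1}$ we have $d(Y)>-2h$ on $[0,t]$. Applying \eqref{eq:occ} from the point $z-2he_1$ gives, for $r\ge R$,
\begin{equation}\label{eq:occZ}
\P(A_{k-1},\ d(Z_{k-1})\le r)\lesssim r^2/t,\qquad\text{hence}\qquad\E[(d(Z_{k-1})\vee R)^{-7/4};A_{k-1}]\lesssim t^{-7/8}.
\end{equation}
For such $t$ define
\[
\hat Q_t=g(s_k,Z_{k-1})\one_{A_{k-1}\cap\{\nu\ge k\}},\qquad\psi_b(t)=\E\hat Q_t .
\]
Thus $\hat Q_t=0$ for $t>t_L$. For $t\le t_L$ we have $s_k\ge(1-t)/2$, so Lemma~\ref{lem:deriv} and \eqref{eq:occZ} give
\begin{equation}\label{eq:Qhat}
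\|\hat Q_t\|_{7/6}\lesssim(t(1-t))^{-3/4}.
\end{equation}

\medskip
\emph{Step 1: the cost of stopping.} By the Markov property, $P_b(z)=\E[P^{(\nu)}(Z_\nu);A_\nu]$. We claim that
\begin{equation}\label{eq:step1}
|P_b(z)-\E[u(s_\nu,Z_\nu);A_\nu]|\lesssim\eps^{9/8}.
\end{equation}
If $d'(Z_\nu)\le R$, then \eqref{eq:corner} and \eqref{eq:sandwich} show that both $P^{(\nu)}(Z_\nu)$ and $u(s_\nu,Z_\nu)$ are $\lesssim(\eps^{7/8})^{3/2}=\eps^{21/16}$.

Otherwise $\nu=L$. If $d(Z_L)>\eps^{1/8}\log(1/\eps)$, both quantities are at least $1-2\eps^{10}$, by \eqref{eq:far} and \eqref{eq:sandwich}. The remaining part of $A_L$ has probability $\lesssim\eps^{1/4}$, by \eqref{eq:occZ} with $k=L+1$. There the two quantities differ by $\lesssim\eps^{7/8}$, by \eqref{eq:sandwich} and Lemma~\ref{lem:lip}. This proves \eqref{eq:step1}.

\medskip
\emph{Step 2: one step of the walk.} Let $k\le L$, and condition on $Z_{k-1}=y$, where $y\in K$ and $d'(y)>R$. We have the exact identity
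\begin{equation}\label{eq:exact}
\E[u(s_k,Z_k);\text{ step $k$ is clean}]=\E\,\tilde u_y(s_k,Z_k).
\end{equation}
Indeed, after a clean step $Z_k$ lies in $K$, where $\tilde u_y=u$. The step fails to be clean exactly when $y_1+b_kE_{1k}\ge y_j$, with $j$ as in the definition of $\tilde u_y$. Given this event, lack of memory shows that $Z_k(1)$ and $Z_k(j)$ are independent copies of $y_j+b_k(E-1)$, independent of the other coordinates. Since $\tilde u_y$ is odd under $\pi$, this event contributes $0$ to the right side of \eqref{eq:exact}.

Now expand $\tilde u_y(s_k,\cdot)$ to third order about $y$. Put $\xi=Z_k-y$ and $M=s_k^{-3/4}(d(y)\vee R)^{-5/2}$. The coordinates of $\xi$ are independent, with first three moments $0$, $b_k^2$ and $2b_k^3$. So the Taylor polynomial has expectation
\[
u(s_k,y)+\tfrac12b_k^2\Delta u(s_k,y)+b_k^3\,g(s_k,y).
\]
On $\{\|\xi\|\le h\}$ the remainder is $\lesssim M\|\xi\|^4$, by Lemma~\ref{lem:deriv}. On $\{\|\xi\|>h\}$ it is $\lesssim(\|\xi\|/h)^3$, by $|\tilde u_y|\le1$ and \eqref{eq:interior}. The latter event therefore contributes $\lesssim e^{-h/b_k}\le(b_k/\eps)^2e^{-h/\eps}\le b_k^2\eps^{10}$. Also $\partial_s^2u=\frac14\Delta^2u$, so
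\[
|u(s_{k-1},y)-u(s_k,y)-\tfrac12b_k^2\Delta u(s_k,y)|\lesssim Mb_k^4 .
\]
Altogether,
\[
\bigl|\E[u(s_k,Z_k);\text{ step $k$ is clean}]-u(s_{k-1},y)-b_k^3\,g(s_k,y)\bigr|\lesssim Mb_k^4+b_k^2\eps^{10}.
\]
Integrate this over $A_{k-1}\cap\{\nu\ge k\}$ and sum over $k$. Since $M\le s_k^{-3/4}R^{-3/4}(d(y)\vee R)^{-7/4}$, we obtain from \eqref{eq:occZ}
\begin{equation}\label{eq:step2}
\Bigl|\E[u(s_\nu,Z_\nu);A_\nu]-u(1,z)-\int_0^1b\,\psi_b\Bigr|\lesssim\eps^2R^{-3/4}\int_0^1\frac{dt}{t^{7/8}(1-t)^{3/4}}+\eps^{10}\lesssim\eps^{5/4}.
\end{equation}

\medskip
\emph{Step 3: comparison of $\psi_b$ with $\psi$.} By \eqref{eq:Q}, $\int_{t_L}^1|\psi|\lesssim\eps^{1/16}$. Now let $t\in(t_{k-1},t_k]$ with $k\le L$, and put $D=\min_{[0,t]}d(Y)$. We distinguish three events.

On $\mathcal G\cap\{D\le-2h\}$, both $Q_t$ and $\hat Q_t$ vanish.

On $\mathcal G\cap\{D>2R\}$, the indicators in $Q_t$ and $\hat Q_t$ both equal $1$. We have $d\ge d(Y_t)/2$ on the segment from $Z_{k-1}$ to $Y_t$, and $\partial_sg=\frac12\Delta g$. Lemma~\ref{lem:deriv} and the mean value theorem give
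\[
|Q_t-\hat Q_t|\lesssim(1-t)^{-3/4}\bigl(h\,d(Y_t)^{-5/2}+\eps^2d(Y_t)^{-7/2}\bigr)\lesssim\eps^{1/4}(1-t)^{-3/4}d(Y_t)^{-7/4}.
\]
By \eqref{eq:occ}, this event contributes $\lesssim\eps^{1/4}(1-t)^{-3/4}t^{-7/8}$ to $|\psi(t)-\psi_b(t)|$.

The remaining event has probability at most
\[
u(t,z-2he_1)-u(t,z+2Re_1)+\eps^{10}\lesssim\eps/\sqrt t,
\]
by Lemma~\ref{lem:lip}. By H\"older's inequality, \eqref{eq:Q} and \eqref{eq:Qhat}, it contributes $\lesssim\eps^{1/7}(1-t)^{-3/4}t^{-23/28}$.

Both bounds are integrable in $t$, so $\int_0^1|\psi-\psi_b|\lesssim\eps^{1/16}$. Together with \eqref{eq:step1}, \eqref{eq:step2} and $b(t)\le\eps$, this completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}

Estimate \eqref{eq:Q} is polynomial in $B$. We now improve its integrated form to
\begin{equation}\label{eq:psi}
\int_0^1|\psi(t)|\,dt\le C\log B .
\end{equation}
Let $\eps_0=B^{-A}$. Comparing \eqref{eq:expand} with \eqref{eq:crude}, both at $\eps=\eps_0$, shows that
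\begin{equation}\label{eq:test}
\Bigl|\int_0^1b\,\psi\Bigr|\le C\eps_0\log B\qquad\text{whenever }\max_kb_k\le\eps_0 .
\end{equation}
Divide $(0,1]$ into blocks of length $\eps_0^2$, and let $J$ be a union of blocks. Let $b^0$ have one step $\eps_0$ per block. Let $b^J$ be obtained from $b^0$ by using four steps $\eps_0/2$ on each block of $J$. Applying \eqref{eq:test} to both sequences and subtracting gives $|\int_J\psi|\le C\log B$.

The set $J=\{\psi_{b^0}>0\}$ and its complement are unions of blocks, and $\int|\psi-\psi_{b^0}|\le1$. Hence
\[
\int_0^1|\psi|\le\int_J\psi-\int_{J^c}\psi+2\le C\log B,
\]
which is \eqref{eq:psi}.

For $\eps\le\eps_0$ the theorem now follows from \eqref{eq:expand} and \eqref{eq:psi}. For $\eps_0<\eps\le1/2$ it follows from \eqref{eq:crude}, and for $\eps>1/2$ it is trivial.\qed

\section{The scaling result for leadership}\label{sec:scaling}

\subsection{The general statement}

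Let $m<n\le\infty$ and $\sigma^2=S_2(m,n)$. If $n=\infty$, we require $\sigma<\infty$. Define $w(x,n)$ and $\ell(x,n)$ by \eqref{eq:wl} with this value of $\sigma$, and put
\[
\Delta_W(x,n)=|\P_x(\win^n)-w(x,n)|,\qquad\Delta_L(x,n)=|\P_x(\lead^n)-\ell(x,n)|.
\]
The influence of a single ball is measured by
\[
\eps(x,n)=\sup_{\min_ix_i\le j<n}\ \frac{a_j}{\sqrt{S_2(j\wedge m,\,n)}}.
\]

\begin{theorem}\label{thm:main}
Let $f:\N\to(0,\infty)$, $B\ge2$ and $x\in\N^B$ be arbitrary, and let $\eps=\eps(x,n)$.
\begin{enumerate}
\item We have $\Delta_W(x,n)\le C\eps\log B$ and $\Delta_L(x,n)\le C\eps\log B$.
\item Let $B=2$, $x_1\ge x_2$ and $\lambda=S_1(x_2,x_1)/\sqrt{S_2(x_1,n)+S_2(x_2,n)}$. Then $w(x,n)=\Phi(\lambda)$ and
\[
|\P_x(\lead^n)-(2\Phi(\lambda)-1)|=2\,|\P_x(\win^n)-\Phi(\lambda)|\le C\eps^2 .
\]
\item For every $B\ge3$, each bound in part 1 is attained, up to an absolute constant, by examples with arbitrarily small $\eps$. The same is true of the bound in part 2.
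\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:iff}
If $\sum_jf(j)^{-2}<\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f(k)^2\sum_{j\ge k}f(j)^{-2}\to\infty$ as $k\to\infty$.
\item[(ii)] For every $B\ge2$, $\Delta_W(x,\infty)+\Delta_L(x,\infty)\to0$ as $\min_ix_i\to\infty$.
\item[(iii)] For $B=2$, $\Delta_W(x,\infty)\to0$ as $\min_ix_i\to\infty$.
\end{enumerate}
\end{theorem}

Condition (i) holds whenever $f(k+1)/f(k)\to1$. It thus covers all functions admitted in the scaling theorem of \cite{Oliveira}. It also covers $f(j)=\exp(j^p)$ for all $0<p<1$, where that theorem needs $p<1/4$. It is unaffected if $f$ is multiplied by an arbitrary sequence bounded away from $0$ and $\infty$. It fails for $f(j)=2^j$.

\subsection{Proof of the upper bounds}

We prove parts 1 and 2 of Theorem~\ref{thm:main}. By passing to the limit we may assume that $n<\infty$. Multiplying $f$ by a constant, we may also assume that $\sigma=1$. Put $\mu_i=S_1(x_i,m)$ and $v_i=S_2(x_i,m)$.

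\medskip
\emph{Two bins.} Clearly $w(x,n)=\Phi(\lambda)$. We have $T_2(n)-T_1(n)=\sqrt{2+v_2}\,(\lambda+X)$, with $X$ as in Lemma~\ref{lem:edge}. The weights from levels $j\ge m$ come in pairs of opposite sign, so
\[
0\le\kappa_3=2S_3(x_2,m)(2+v_2)^{-3/2}\le2\eps^2\lambda .
\]
Also $\kappa_3\le2\eps$ and $\kappa_4\le6\eps^2$. Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:two}
\P_x(\win^n)-\Phi(\lambda)=\phi(\lambda)\Bigl(\frac{\kappa_3}6H_2(\lambda)-\frac{\kappa_4}{24}H_3(\lambda)-\frac{\kappa_3^2}{72}H_5(\lambda)\Bigr)+O(\eps^3)=O(\eps^2).
\end{equation}
With \eqref{eq:reflect}, this proves part 2.

\medskip
\emph{Removing remote bins.} For part 1 we may assume that $\eps\log B\le1/6$. Call bin $i$ \emph{remote} if $v_i>1$. For $x_i\le j<n$ we have $a_j\le\eps\sqrt{1+v_i}$, so $v_i\le\eps\mu_i\sqrt{1+v_i}$. A remote bin therefore has
\[
\mu_i/\sqrt{2+v_i}\ge1/(3\eps).
\]
It beats a given bin started at $m$ to level $n$ with probability at most $e^{1-1/(3\eps)}$. By \eqref{eq:reflect}, it ties with that bin with at most twice this probability. The same bounds hold in the model \eqref{eq:model}.

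If bin $1$ is remote, we are done. Otherwise, deleting all remote bins changes each of the four probabilities by at most $CBe^{-1/(3\eps)}\le C\eps$. We may thus assume that $a_j\le\sqrt2\,\eps$ for $\min_ix_i\le j<n$.

\medskip
\emph{The event $\win^n$.} Replace $T_1(n)$ by a Gaussian with the same mean and variance. By the Berry--Esseen theorem this costs $C\eps$, and the Gaussian has density at most $1$. Next, couple each $T_i(n)$, $i\ge2$, with its Gaussian counterpart by Lemma~\ref{lem:wq}, independently for different $i$ and with $q=2\vee\log B$. The expected maximum of the differences is at most $B^{1/q}\,Cq\eps\le C\eps\log B$. Hence $\Delta_W\le C\eps\log B$.

\medskip
\emph{The event $\lead^n$.} We may assume that $x_1=m$. Put $b_k=a_{m+k-1}$ for $1\le k\le n-m$, and $T(m)=(T_i(m))_i$. By \eqref{eq:events} and \eqref{eq:wl},
\[
\P_x(\lead^n)=\E P_b(T(m)),\qquad\ell(x,n)=\E u(1,G(0)).
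\]
As above, there is a coupling with $\E\|T(m)-G(0)\|\le C\eps\log B$. Theorem~\ref{thm:walk} and Lemma~\ref{lem:lip} now give $\Delta_L\le C\eps\log B$.\qed

\subsection{Proof of Theorem~\ref{thm:iff}}

Put $r_j=a_j/\sqrt{S_2(j)}$. Condition (i) says that $r_j\to0$, and $\eps(x,\infty)\le\sup\{r_j:j\ge\min_ix_i\}$. So (i) implies (ii), which implies (iii).

Suppose that (iii) holds but $r=\limsup r_j>0$. In this proof, constants may depend on $f$.

First, $r<1$. Otherwise $\P_{(j+1,j)}(\elead_1)\to1$ along a subsequence with $r_j\to1$, whereas the Gaussian value is at most $\Phi(1)$. Hence
\begin{equation}\label{eq:ratio}
a_j\le C\sqrt{S_2(j+1)}\qquad\text{for all large }j.
\end{equation}

Next, there are $\gamma\in(0,1)$ and infinitely many $m$ with
\begin{equation}\label{eq:gap}
r_m\ge\gamma\qquad\text{and}\qquad a_j\le(1-\gamma)a_m\quad\text{for all }j>m .
\end{equation}
To see this, take $k$ with $r_k\ge r/2$. At most $16/r^2$ indices $j\ge k$ have $a_j\ge a_k/2$. So if $\gamma\le r/4$ is small enough in terms of $r$, there is $\alpha\in[a_k/2,a_k]$ such that no $a_j$ with $j\ge k$ lies in $((1-\gamma)\alpha,\alpha)$. The last index $m$ with $a_m\ge\alpha$ satisfies \eqref{eq:gap}.

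Fix a large number $M$, and then take $m$ as in \eqref{eq:gap}, very large in terms of $M$. Let $y$ be the largest index with $S_1(y,m)\ge Ma_m$. Since $a_m\to0$, we have $y\to\infty$ as $m\to\infty$. Normalize so that $a_m=1$, and put $\mu=S_1(y,m)$. By \eqref{eq:ratio} and \eqref{eq:gap}, $a_j\le C(1+S_1(j+1,m))$ for $y\le j<m$. Therefore
\[
1+S_1(j,m)\le\bigl(1+S_1(j+1,m)\bigr)\bigl(1+C(a_j\wedge1)\bigr),
\]
and it follows that
\begin{equation}\label{eq:many}
M\le\mu\le CM,\qquad\sum_{y\le j<m}(a_j\wedge1)\ge c\log M .
\end{equation}

Let $P$ and $P'$ be the probabilities that bin $2$ is the eventual leader from the states $(m,y)$ and $(m+1,y)$. We show that the extra ball matters much more in the process than in the Gaussian model. Put
\[
X=\sum_{j>m}a_j(E_{1j}-E_{2j})-\sum_{j=y}^ma_jE_{2j}.
\]
Then $P'=\P(X>0)$, and by Jensen's inequality
\[
P=\P(X+E_{1m}>0)=\E[1\wedge e^X]\ge e^{-\E|X|}\ge ce^{-\mu}.
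\]
By \eqref{eq:gap} and \eqref{eq:many},
\[
\frac{\E[e^X;X>0]}{\E e^X}\le\frac{\E e^{(1+\gamma)X}}{\E e^X}\le\prod_{j>m}\frac1{1-(1+\gamma)^2a_j^2}\ \prod_{j=y}^m\frac{1+a_j}{1+(1+\gamma)a_j}\le CM^{-c}.
\]
Since $P'\le\E[e^X;X>0]$ and $P\ge\E[e^X;X\le0]$, we conclude that
\begin{equation}\label{eq:drop}
P'\le CM^{-c}P .
\end{equation}

The corresponding Gaussian values are $\bar P=\Phi(-\mu/\sqrt v)$ and $\bar P'=\Phi(-(\mu+1)/\sqrt{v-1})$, where $v=S_2(y)+S_2(m)$. As $P\ge ce^{-CM}$, condition (iii) gives $\bar P-P=o(P)$ and $\bar P'-P'=o(P)$ as $m\to\infty$. In particular $e^{-\mu^2/(2v)}\ge\bar P\ge ce^{-\mu}$, so $v\ge\mu/3$ if $M$ is large. But then $(\mu+1)^2/(v-1)-\mu^2/v$ is bounded by an absolute constant, and hence $\bar P'\ge c\bar P$. Thus $P'\ge cP$ with $c$ independent of $M$. This contradicts \eqref{eq:drop}.\qed

\subsection{Proof of the special case}

We prove Theorem~\ref{thm:power}. For $f(j)=j^p$ we have $S_2(j)\ge j^{1-2p}/(2p-1)$, so $\eps(x,\infty)\le\sqrt{(2p-1)/t}$. This gives the upper bounds. For the lower bounds put $\delta=t^{-1/2}$, and let constants depend on $p$. We start bins $2,\dots,B$ with $t$ balls and bin $1$ with $m\in[t,2t]$ balls.

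\medskip
\emph{Two bins.} Choose $m$ so that $\lambda=1+O(\delta)$. Then \eqref{eq:two}, which also holds for $n=\infty$, equals $\phi(1)\kappa_4/12+O(\delta^3)$, and $\kappa_4\ge c\delta^2$.

\medskip
For $B\ge3$ put
\[
X_i=S_2(t)^{-1/2}\sum_{j\ge x_i}a_j(E_{ij}-1),\qquad D=S_1(t,m)/\sqrt{S_2(t)}.
\]
Then $\elead_1=\{X_1-D<\min_{i\ge2}X_i\}$ almost surely. The variables $X_2,\dots,X_B$ have a common distribution function $F$, variance $1$, weights at most $C\delta$, and third cumulant $\kappa\ge c\delta$. The variance $s^2$ of $X_1$ lies in $[c,1]$. As $m$ runs from $t$ to $2t$, $D$ runs from $0$ to at least $c\sqrt t$ in steps $O(\delta)$.

\medskip
\emph{Bounded $B\ge3$.} Choose $D=1+O(\delta)$. Then $s=1+O(\delta)$, and $X_1/s$ has third cumulant $\kappa+O(\delta^2)$. Let $\omega(y)=(B-1)\phi(y)\Phi(-y)^{B-2}$ be the density of the minimum of $B-1$ standard Gaussians. Apply Lemma~\ref{lem:edge} to $X_1/s$ and to $F$. Up to $O_B(\delta^2)$, the difference $\P_x(\elead_1)-w(x)$ equals
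\[
\frac\kappa6\int\bigl(H_2(y)-H_2(1+y)\bigr)\phi(1+y)\,\omega(y)\,dy=-\frac\kappa6\int(1+2y)\,\phi(1+y)\,\omega(y)\,dy .
\]
The last integral is strictly negative, because $\phi(y)\phi(1+y)$ is symmetric about $-1/2$ and $\Phi(-y)^{B-2}$ is strictly decreasing. So the error is at least $c_B\delta$ for large $t$.

\medskip
\emph{Large $B$.} Let $\theta=\sqrt{2\log B}$, so that $\delta\theta^2\le2c_p$, and choose $D=\theta+O(\delta)$. Put $\Psi=\Phi^{B-1}$. Replacing $X_1$ by a Gaussian gives
\[
\P_x(\elead_1)-w(x)\ge\int\bigl[(1-F(-r))^{B-1}-\Psi(r)\bigr]\,\frac1s\,\phi\Bigl(\frac{D-r}s\Bigr)dr-C\delta .
\]
By Lemma~\ref{lem:tail}, there are constants $r_0,c_0$ such that $F(-r)\le\Phi(-r)e^{-c\delta r^3}$ for $r_0\le r\le c_0/\delta$. In this range the bracket is nonnegative. For $r<r_0$ it is at least $-CB\delta(\Phi(r_0)+C\delta)^{B-2}\ge-C\delta$. The range $r>c_0/\delta$ has Gaussian weight at most $C\delta$, since $D=O(t^{1/4})$.

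For $|r-\theta|\le1$ the same bound gives $F(-r)\le\Phi(-r-\eta)$, where $\eta=c\delta\theta^2\le1/2$. This range therefore contributes at least
\[
c\int_{\theta-1}^{\theta+1}(\Psi(r+\eta)-\Psi(r))\,dr\ge c\eta\bigl(\Psi(\theta+1)-\Psi(\theta-\tfrac12)\bigr)\ge c\eta/2
\]
when $B$ is large. The error is thus at least $c\delta\log B-C\delta$. This suffices once $B$ exceeds a constant depending on $p$, and smaller $B$ were treated above.\qed

\subsection{Optimality for $\lead^n$}

Theorem~\ref{thm:power} with $p=1$ proves part 3 of Theorem~\ref{thm:main}, except for the claim about $\Delta_L$. For that claim we return to the notation of Section~\ref{sec:brown}. It suffices to find $z\in K$ and $\delta\in(0,1/2]$ with
\begin{equation}\label{eq:goal}
\Bigl|\int_0^\delta\psi\Bigr|\ge c\log B .
\end{equation}
Indeed, let $\eps\to0$ with $\delta/\eps^2\in\N$, and take $b(t)=\eps$ on $(0,\delta]$ and $b(t)\le\eps^2$ afterwards. Then \eqref{eq:expand} gives $|P_b(z)-u(1,z)|\ge c\eps\log B$. To realize this walk, translate $z$ so that $z_1=0$. Set $f(m+k-1)=1/b_k$ and $n=m+\bar k$, let $f\equiv M$ below $m$, and put $x_i=m-\lceil Mz_i\rceil$, with $m$ large enough that $x\in\N^B$. As $M\to\infty$, both $T(m)$ and $G(0)$ tend to $z$ in probability, and eventually $\eps(x,n)=\eps$. Since $P_b$ and $u(1,\cdot)$ are continuous, $\Delta_L\to|P_b(z)-u(1,z)|$.

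Bins with very large $z_i$ can be added at an arbitrarily small cost. So we need \eqref{eq:goal} only for $B=3$ and for large $B$.

Let $\zeta$ be the first time at which $d(Y)\le d(z)/2$. The process $g(1-t,Y_t)$, stopped at $\zeta$, is a bounded martingale for $t\le1/2$. Also $\P(\zeta\le t)\le Be^{-d(z)^2/(16t)}$. By Lemma~\ref{lem:deriv}, \eqref{eq:Q} and H\"older's inequality,
\begin{equation}\label{eq:short}
|\psi(t)-g(1,z)|\le B^C\bigl(t^{-3/4}+d(z)^{-3/2}\bigr)e^{-d(z)^2/(112t)}\qquad(t\le1/2).
\end{equation}

\emph{Three bins.} By \eqref{eq:short}, it suffices to show that $g(1,\cdot)$ does not vanish identically on $K$. Since $(\partial_1+\partial_2+\partial_3)u=0$, we have $g=-(\partial_2+\partial_3)\partial_2\partial_3u$. Now $\partial_2\partial_3u(1,(0,\cdot,\cdot))$ is the probability density on $(0,\infty)^2$ of the pair $(\max_{[0,1]}(W_1-W_i))_{i=2,3}$. Such a density cannot be constant along all lines of direction $(1,1)$.

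\medskip
\emph{Many bins.} Let $z=(0,\theta,\dots,\theta)$ and $U(\theta)=u(1,z)$. Then $U$ is the distribution function of $\max_{i\ge2}\max_{[0,1]}(W_1-W_i)$. This variable lies between
\[
W_1(1)+\max_{i\ge2}(-W_i(1))\qquad\text{and}\qquad\max_{[0,1]}W_1+\max_{i\ge2}\max_{[0,1]}(-W_i).
\]
Both maxima over $i$ equal $\sqrt{2\log B}+o(1)$ in probability. So for large $B$ there is $\theta$ within $3$ of $\sqrt{2\log B}$ with $U'(\theta)\ge1/12$. Fix this $\theta$. Since $u(s,z)=U(\theta/\sqrt s)$, the heat equation gives
\[
\Delta u(1,z)=-\theta U'(\theta)\le-\theta/12 .
\]

Let $\delta$ be a small absolute constant. Then the right side of \eqref{eq:short} is at most $1$ for $t\le\delta$, and it remains to show that $g(1,z)\ge c\theta^2$.

For $s\in[1-\delta,1]$ let $\bar u(s,y)=\E u(1-\delta,y+W(s-1+\delta))$. By \eqref{eq:far}, $0\le\bar u-u\le Be^{-\theta^2/(16\delta)}$ where $d(y)\ge\theta/2$. By \eqref{eq:interior}, the derivatives of $\bar u-u$ of order at most $3$ at $(1,z)$ are then at most $1/B$ in absolute value, provided $\delta$ is small enough.

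Let $N=(N_1,\dots,N_B)$ be a standard Gaussian vector, and put $\omega_i=\partial_iu(1-\delta,z+\sqrt\delta N)$. Then $\omega_i\ge0$ for $i\ge2$, and $\sum_{i\ge2}\omega_i=-\omega_1\le C$ by Lemma~\ref{lem:lip}. Differentiating the Gaussian kernel gives
\[
\partial_i^2\bar u(1,z)=\delta^{-1/2}\E[\omega_iN_i],\qquad\partial_i^3\bar u(1,z)=\delta^{-1}\E[\omega_i(N_i^2-1)].
\]
The first identity yields $\sum_{i\ge2}\E[\omega_iN_i]\le-\sqrt\delta\,\theta/12+C$. By Cauchy--Schwarz, $\sum_{i\ge2}\E[\omega_iN_i^2]\ge c\delta\theta^2$ for large $B$. The second identity now gives $g(1,z)\ge c\theta^2-C/\delta$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{The almost balanced regime}\label{sec:almost}

Recall that $V$ is the number of balls added until some bin first holds more than bin $1$. Write $|x|=\sum_ix_i$, and recall that $S_2(k,l)=0$ for $l\le k$.

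\begin{theorem}\label{thm:over}
Let $\sum_jf(j)^{-2}=\infty$ and fix $B\ge2$. Consider initial states $x=x(t)$ with $x_1>x_i$ for $i\ge2$, and numbers $\sigma_t>0$, such that as $t\to\infty$
\[
\frac{S_1(x_i,x_1)}{\sigma_t}\to z_i\in(0,\infty)\quad(i\ge2),\qquad\sup_{j\ge\min_ix_i}\frac{a_j}{\sigma_t}\to0 .
\]
Then, with $z_1=0$,
\[
\frac1{\sigma_t^2}\,S_2\Bigl(x_1,\Bigl\lfloor\frac{V+|x|}B\Bigr\rfloor\Bigr)\to\tau_z\qquad\text{in distribution.}
\]
\end{theorem}

For $B=2$, $\tau_z$ has the law of $z_2^2/(2N^2)$, and we recover the overtaking theorem of \cite{Oliveira}.\footnote{In the arXiv version of \cite{Oliveira}, the factor $2$ appears in the proof but is omitted from the statement.}

\subsection{Proof of the special case}

For $f(j)=j^p$ take $\sigma_t=t^{1-p}$. The hypotheses then hold with $z$ as in Theorem~\ref{thm:overpower}. For $k\ge x_1$, up to an error $O(1)$, the sum $S_2(x_1,k)$ equals $(k^{1-2p}-x_1^{1-2p})/(1-2p)$ if $p<1/2$, and $\log(k/x_1)$ if $p=1/2$. Since $0<\tau_z<\infty$ almost surely, Theorem~\ref{thm:overpower} follows from Theorem~\ref{thm:over}.\qed

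\subsection{Proof of Theorem~\ref{thm:over}}

Normalize so that $\sigma_t=1$, and let $\eps=\sup\{a_j:j\ge\min_ix_i\}\to0$. Here $m=x_1$. The variance of $T_i(m)$ is at most $\eps S_1(x_i,m)$, so $T(m)\to z$ in probability. Let
\[
M=\min\{k>m:T_i(k)<T_1(k)\text{ for some }i\ge2\}.
\]
At time $V$ the overtaking bin holds $M$ balls and bin $1$ holds $M-1$.

Fix $s>0$, and let $n$ be the largest integer with $S_2(m,n)\le s$. Then $S_2(m,n)\to s$. The event $\{S_2(m,M)>s\}$ says that the centered walk $(T_i(k)-S_1(m,k))_i$ stays in $K$ for $m\le k\le n$. By the coupling of Lemma~\ref{lem:couple}, after rescaling, and by Lemma~\ref{lem:lip}, its probability tends to $u(s,z)$. Thus
\begin{equation}\label{eq:level}
S_2(m,M)\to\tau_z\qquad\text{in distribution.}
\end{equation}

For $B\ge3$ the level $M$ does not determine $V$, so we must locate the other bins. Let $n_i\le M$ be the content of bin $i$ at time $V$, and put
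\[
\Theta=\max_i\max_{x_i\le k\le M}|T_i(k)-S_1(x_i,k)|.
\]
By \eqref{eq:level} and Kolmogorov's maximal inequality, $\Theta$ is bounded in probability. At time $V$, bin $1$ has reached $M-1$ and bin $i$ has not reached $n_i+1$. Hence $T_i(n_i+1)>T_1(M-1)$, which implies
\[
S_1(n_i+1,M-1)\le S_1(x_i,m)+2\Theta .
\]
It follows that
\[
S_2(n_i,M)\le\eps\,S_1(n_i,M)\le\eps\bigl(S_1(x_i,m)+2\Theta+2\eps\bigr)\to0
\]
in probability. Finally, $V+|x|=\sum_in_i$, so $\lfloor(V+|x|)/B\rfloor$ lies between $\min_in_i$ and $M$. It may therefore replace $M$ in \eqref{eq:level}.\qed

\section{Extensions and open problems}\label{sec:open}

Our lower bound for $\Delta_W$ holds for every power function with $p>1/2$, whereas the one for $\Delta_L$ uses specially constructed feedback functions. We expect that $\Delta_L$ also reaches the order $t^{-1/2}\log B$ for $f(j)=j^p$, but we have not proved this. A natural first step is to understand the sign of $\psi$ on the whole interval $(0,1)$.

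All our estimates concern absolute errors. They say little about very unlikely events, such as a win by a bin that starts far behind. It would be interesting to determine, for arbitrary $f$ and $B$, the initial states for which $\P_x(\elead_1)/w(x)$ and $\P_x(\lead_1)/\ell(x)$ tend to $1$.

\begin{thebibliography}{99}

\bibitem{ABK} T.~Antal, E.~Ben-Naim and P.~L. Krapivsky. First passage properties of the P\'olya urn process. arXiv:1005.0867, 2010.

\bibitem{BI} J.~B\"aumler and T.~Iyer. Permutations in competing growth processes and balls-in-bins. arXiv:2510.07104, 2025.

\bibitem{Davis} B.~Davis. Reinforced random walk. \emph{Probability Theory and Related Fields}, 84:203--229, 1990.

\bibitem{DeBlassie} R.~D. DeBlassie. Exit times from cones in $\R^n$ of Brownian motion. \emph{Probability Theory and Related Fields}, 74:1--29, 1987.

\bibitem{DTW} D.~Denisov, A.~Tarasov and V.~Wachtel. Corrected diffusion approximation for random walks conditioned to stay positive. arXiv:2602.18120, 2026.

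\bibitem{DW} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Annals of Probability}, 43:992--1044, 2015.

\bibitem{DFM} E.~Drinea, A.~Frieze and M.~Mitzenmacher. Balls and bins models with feedback. In \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}, pages 308--315, 2002.

\bibitem{GG} T.~Gottfried and S.~Grosskinsky. Asymptotics of generalized P\'olya urns with non-linear feedback. arXiv:2303.01210, 2023.

\bibitem{Iyer} T.~Iyer. Fixation of leadership in non-Markovian growth processes. arXiv:2408.11516, 2024.

\bibitem{JFRT} B.~Jiang, D.~R. Figueiredo, B.~Ribeiro and D.~Towsley. On the duration and intensity of competitions in nonlinear P\'olya urn processes with fitness. In \emph{Proceedings of ACM SIGMETRICS}, 2016. arXiv:1604.02097.

\bibitem{KK} K.~Khanin and R.~Khanin. A probabilistic model for the establishment of neuron polarity. \emph{Journal of Mathematical Biology}, 42:26--40, 2001.

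\bibitem{LNP} M.~Ledoux, I.~Nourdin and G.~Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geometric and Functional Analysis}, 25:256--306, 2015. arXiv:1403.5855.

\bibitem{MOS} M.~Mitzenmacher, R.~Oliveira and J.~Spencer. A scaling result for explosive processes. \emph{Electronic Journal of Combinatorics}, 11(1):R31, 2004.

\bibitem{Nagaev} S.~V. Nagaev. On the speed of convergence in a boundary problem, I and II. \emph{Theory of Probability and its Applications}, 15, 1970.

\bibitem{Oliveira} R.~Oliveira. Balls-in-bins processes with feedback and Brownian Motion. \emph{Combinatorics, Probability and Computing}, 17:87--110, 2008. arXiv:math/0510648.

\bibitem{Sakhanenko} A.~I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed (in Russian). \emph{Trudy Instituta Matematiki SO AN SSSR}, 3:4--49, 1984.

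\bibitem{Wallstrom} T.~C. Wallstrom. The equalization probability of the P\'olya urn. arXiv:1104.5297, 2011.

\bibitem{Zaitsev} A.~Yu. Zaitsev. Estimates for the strong approximation in multidimensional central limit theorem. In \emph{Proceedings of the International Congress of Mathematicians}, Beijing, 2002. arXiv:math/0304373.

\end{thebibliography}

\end{document}
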